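\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{remark}[thm]{Remark}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\M{{\mathcal M}}
\def\H{{\mathcal H}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\rad{{\mathfrak r}}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Prob}{\operatorname{Prob}}

\numberwithin{equation}{section}

\begin{document}

\title[Unimodularity of CCR groups]{Finite projections\\ and the unimodularity of CCR groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
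We consider the question whether every CCR locally compact group is unimodular.
We reduce it to the totally disconnected case, and answer it affirmatively when
the group of components is elementary, has an open subgroup which is linear over
a local field, or acts properly on a hyperbolic graph of bounded valency. The
general totally disconnected case is not settled here.
\end{abstract}

\maketitle

A locally compact group $G$ is CCR, or liminal, if every irreducible
representation of $C^*(G)$ acts by compact operators. Abelian groups, compact
groups, connected nilpotent Lie groups and reductive groups over local fields
are CCR, and they are all unimodular. The $ax+b$ group is of type~I, but is
neither CCR nor unimodular. It is an old question whether every CCR group is
unimodular; the classes of groups involved are surveyed in \cite{Pa}.

The answer is known to be affirmative in several cases. Groups whose
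finite-dimensional unitary representations separate points are unimodular by a
theorem of Leptin and Robertson \cite{LR}. For connected groups the answer
follows from work of Moore and Rosenblatt \cite{MR}, and for algebraic groups
over local fields of characteristic zero from the descriptions of the CCR groups
by Lipsman \cite{L} and by Bekka and Echterhoff \cite{BE}. Here we use instead
the observation that, in every representation of a CCR group, certain natural
projections are finite in the sense of Murray and von Neumann. An element which
rescales Haar measure tends to move such a projection strictly inside itself.

We begin in \S\ref{secfinite} by showing that no open subgroup of a totally
disconnected CCR group is conjugate to a proper subgroup of itself, and deduce a
structure theorem for compactly generated groups. In \S\ref{secconn} we prove
that every element of an arbitrary CCR group preserves the Haar measure of the
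identity component $G^0$; this reduces the question to $G/G^0$. In
\S\ref{secfrat} we use a Frattini argument to remove simple factors from a
normal series, and in \S\ref{sechyp} we treat groups acting on hyperbolic graphs
by estimating a fourth moment of Hecke operators. Our main
Theorem~\ref{main} collects the results. It implies in particular that a CCR
group is unimodular if it is a Lie group with any number of components, if it is
solvable, or if $G/G^0$ has an open subgroup which is linear over a local field
of any characteristic.

\emph{We do not answer the question in full.} We show that a counterexample must
have a non-discrete, compactly generated, topologically simple, totally
disconnected subquotient, but we can handle such subquotients only under extra
hypotheses (see Remark~\ref{left}).

There has been much recent work on the type~I property for groups acting on
trees and for hyperbolic groups, by Houdayer and Raum \cite{HR}, by Caprace,
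Kalantar and Monod \cite{CKM}, and by Houdayer and Morando \cite{HM}. We do not
use these results, and we make no claim of novelty for the case of trees in
\S\ref{sechyp}.

\subsection*{Conventions}

All groups are second countable and locally compact, and representations are
unitary, continuous and on separable spaces. Quotients and open subgroups of CCR
groups are CCR, because quotients and $C^*$-subalgebras of CCR algebras are CCR
\cite[\S4.2]{D}.

If $N$ is a closed normal subgroup of $G$ with left Haar measure $\mu$, we define
$\delta_N(g)$ for $g\in G$ by $\mu(gEg^{-1})=\delta_N(g)\mu(E)$. Thus $G$ is
unimodular if and only if $\delta_G=1$, and
\begin{equation}\label{modprod}
\delta_G(g)=\delta_N(g)\,\delta_{G/N}(gN).
\end{equation}
The modular function of an open subgroup is the restriction of $\delta_G$, and
$G$ is unimodular if an open subgroup of finite index is. For a compact subgroup
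$U$ and a representation $\pi$, we write $p_U$ for the projection
$\int_U\pi(u)\,du$ on the $U$-fixed vectors.

We write $\mathcal S$ for the class of non-discrete, compactly generated,
topologically simple, totally disconnected groups. The \emph{elementary} groups
are the totally disconnected groups introduced by Wesolek \cite{We}. All we need
to know about them is the following, which is proved in \cite{We}: the class
contains the profinite groups, the discrete groups and the totally disconnected
groups with a solvable open subgroup; it is closed under extensions, closed
subgroups and Hausdorff quotients; and it contains no group in $\mathcal S$.

\section{Finite projections and open subgroups}\label{secfinite}

The CCR property enters our arguments mainly through the following lemma.

\begin{lem}\label{finite}
Let $\pi$ be a representation of a CCR group $G$, and let $\M=\pi(G)''$. Suppose
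$q\in\M$ is a projection such that $q\leq\pi(a)$ for some positive
$a\in C^*(G)$. Then $q$ is finite in $\M$. If $\{x_n\}$ is a bounded sequence in
$q\M q$ and $x_n^*\to0$ strongly, then $x_n\to0$ strongly.
\end{lem}

\begin{proof}
Let $\pi=\int^\oplus\pi_t$ be the central decomposition \cite[\S8.4]{D}. Since
$G$ is of type~I, almost every $\pi_t$ is a multiple of an irreducible
representation $\sigma_t$, and we can identify $\pi_t(G)''$ with
$B(\H_{\sigma_t})$. The fibre $q_t$ of $q$ is then dominated by the compact
operator $\sigma_t(a)$, and hence has finite rank. Thus $q$ is finite. The last
assertion holds because the involution is strongly continuous on bounded subsets
of a finite von Neumann algebra \cite[\S2.5]{Sa}.
\end{proof}

If $U$ is a compact open subgroup, then $p_U$ is the image of a projection in
$C^*(G)$, and the lemma applies to every projection in $\M$ under $p_U$.

\begin{lem}\label{compress}
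Suppose $O$ is an open subgroup of a totally disconnected CCR group $G$, and
$gOg^{-1}\subset O$. Then $gOg^{-1}=O$.
\end{lem}

\begin{proof}
Let $\pi$ be the representation of $G$ on $\ell^2(G/O)$, and let $q\in\pi(G)''$
be the projection on the $O$-fixed vectors. Since $O$ contains a compact open
subgroup, $q$ is finite. The projection $q'=\pi(g)q\pi(g)^*$ on the
$gOg^{-1}$-fixed vectors is equivalent to $q$, hence finite, and it dominates
$q$. So $q'=q$. The point mass at $gO$ is fixed by $gOg^{-1}$, and hence by $O$,
which says that $O\subset gOg^{-1}$.
\end{proof}

The next argument is modelled on one of Bieri and Strebel for discrete
groups~\cite{BS}.

\begin{lem}\label{fibre}
Suppose $G$ is a compactly generated totally disconnected CCR group, and $N$ is
an open normal subgroup. Then $G/N$ is virtually abelian and $N$ is compactly
generated.
\end{lem}

\begin{proof}
The discrete group $G/N$ is of type~I, and hence is virtually abelian by Thoma's
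theorem \cite{Th}. It is also finitely generated. By passing to a subgroup of
finite index and inducting on the rank, we may suppose that $G/N\cong\Z$.

Choose $t\in G$ whose image generates $G/N$, and a compact neighbourhood
$C\subset N$ of $e$ such that $C$ and $t$ generate $G$. Let $O_k$ be the open
subgroup generated by $\bigcup_{n=0}^k t^nCt^{-n}$, and let $O=\bigcup_kO_k$.
Then $tOt^{-1}\subset O$, so Lemma~\ref{compress} gives $t^{-1}Ct\subset O$. By
compactness, $t^{-1}Ct\subset O_k$ for some $k$. But then
$t^{-1}O_kt\subset O_k$, and a second application of Lemma~\ref{compress} shows
that $t$ normalises $O_k$. Since $N$ is generated by the sets $t^nCt^{-n}$ for
$n\in\Z$, we have $N=O_k$.
\end{proof}

We write $\Res(G)$ for the intersection of the open normal subgroups of $G$. We
need two results of Caprace and Monod about a compactly generated totally
disconnected group $G$. First, $G/\Res(G)$ has a compact open normal subgroup
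\cite[Corollary~4.1]{CM}. Second, if $G$ is not compact and has no infinite
discrete quotient, then some cocompact closed normal subgroup of $G$ has a
quotient in $\mathcal S$ \cite[Theorem~A]{CM}.

\begin{thm}\label{structure}
Let $G$ be a compactly generated totally disconnected CCR group. Then $G$ has a
compactly generated open normal subgroup $N$ such that $G/N$ is virtually
abelian and $N$ has no infinite discrete quotient. Either $N$ is compact, or a
closed subgroup of $N$ has a quotient in $\mathcal S$.
\end{thm}

\begin{proof}
Choose an open normal subgroup $N$ such that $N/\Res(G)$ is compact. By
Lemma~\ref{fibre}, $G/N$ is virtually abelian and $N$ is compactly generated.

The group $N/\Res(N)$ has a compact open normal subgroup, and the quotient by
this subgroup is finitely generated and virtually abelian. It therefore has a
largest finite normal subgroup, and hence $N/\Res(N)$ has a largest compact
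normal subgroup $N_1/\Res(N)$, which is open. Then $N_1$ is invariant under all
topological automorphisms of $N$, so it is an open normal subgroup of $G$, and
contains $\Res(G)$. Since $N/\Res(G)$ is compact, $N/N_1$ is finite. Thus
$N/\Res(N)$ is compact, and every discrete quotient of $N$ is finite. The last
assertion is the second result of Caprace and Monod.
\end{proof}

\begin{cor}\label{elem}
A totally disconnected CCR group which has no subquotient in $\mathcal S$ is
unimodular. In particular, every elementary CCR group is unimodular.
\end{cor}

\begin{proof}
Every element lies in a compactly generated open subgroup, and hence by
Theorem~\ref{structure} normalises a compact open subgroup.
\end{proof}

\section{The identity component}\label{secconn}

\begin{thm}\label{conn}
If $G$ is a CCR group, then $\delta_{G^0}(g)=1$ for every $g\in G$. Thus $G$ is
unimodular if and only if $G/G^0$ is.
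\end{thm}

The second assertion follows from the first and (\ref{modprod}). To prove the
first, we suppose that $\delta_{G^0}(g)\neq1$, and build a representation which
contradicts Lemma~\ref{finite}. The difficulty is that $G^0\langle g\rangle$ need
not be open, and so is not known to be CCR.

The connected group $G^0$ has a largest compact normal subgroup, and the quotient
is a Lie group \cite{MZ}. This subgroup is normal in $G$, and its automorphisms
preserve Haar measure. So we may suppose that $H:=G^0$ is a Lie group with no
nontrivial compact normal subgroup. By the Gleason--Yamabe theorem \cite{MZ},
$G$ has an open subgroup with a compact normal subgroup $K$ such that the
quotient is a connected Lie group. Since $K\cap H=\{e\}$, this open subgroup is
$H\times K$, and $K$ is profinite. In particular, $H$ is CCR.

Let $\h$ be the Lie algebra of $H$, with radical $\rad$ and nilradical $\n$. We
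use the theorem of Moore and Rosenblatt \cite{MR} that, if a connected Lie group
has a $T_1$ primitive ideal space, then it is of type R on its radical. Thus for
$h\in H$, all the eigenvalues of $\Ad h$ on $\rad$ have modulus one. It follows
that $\delta_H(h)=1$.

Some power $\Ad g^k$ lies in the identity component of $\Aut\h$. Derivations of
$\h$ map $\rad$ into $\n$, and $\h/\n$ is the direct sum of its centre $\rad/\n$
and a semisimple ideal. Thus there exists $h\in H$ such that $\Ad g^k$ and
$\Ad h$ agree on $\h/\n$. Replacing $g$ by $h^{-1}g^k$, we may suppose that
conjugation $\alpha$ by $g$ is trivial on $\h/\n$. We then replace $G$ by the
open subgroup generated by $H\times K$ and $g$.

\begin{lem}\label{vector}
There is a closed normal subgroup $M$ of $G$ inside $H$ such that
$H/M=V\rtimes H_0$, where $V$ is a nonzero Euclidean space which is normal in
$G/M$, $H_0$ acts orthogonally on $V$, $\alpha$ fixes $H_0$ pointwise, and
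$\alpha$ acts on $V$ as a similarity with ratio $\rho\neq1$.
\end{lem}

\begin{proof}
Let $R$ be the nilradical of $H$. Its maximal compact subgroup is a
characteristic torus, and hence trivial. So $R$ is simply connected and
$V_0=R/[R,R]$ is a vector group. Because $|\det\alpha|\neq1$ on $\n$, $\alpha$
has an eigenvalue of modulus $\rho\neq1$ on $V_0$. The group $K$ acts trivially
on $V_0$. The action of $H$ factors through $H/R$, and hence commutes with
$\alpha$. So the decomposition of $V_0$ according to the moduli of the
eigenvalues of $\alpha$ is $G$-invariant, and $V_0$ has an irreducible quotient
$V=R/M$ on which these moduli are all $\rho$.

The group of operators on $V$ generated by $H$ and $\rho^{-1}\alpha$ is
irreducible, and all its eigenvalues have modulus one. Its traces are therefore
bounded. Since the trace form on the simple algebra which it spans is
nondegenerate, the group is bounded, and preserves an inner product.

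Let $H_0$ be the group of fixed points of $\alpha$ in $H/M$. For $h\in H/M$ we
have $h^{-1}\alpha(h)\in V$. Since $1-\alpha$ is invertible on $V$, there is a
unique $v\in V$ such that $h^{-1}\alpha(h)=v-\alpha(v)$, or equivalently such
that $hv\in H_0$. Thus $H/M=V\rtimes H_0$.
\end{proof}

Replacing $g$ by $g^{-1}$ if necessary, we suppose that $\rho>1$. The similarity
ratio on $V$ gives a continuous homomorphism $\chi:G\to\Z$ such that $\chi(g)=1$
and $H\times K\subset\ker\chi$.

We next construct the subgroup from which we induce. Because $H$ has no
nontrivial compact normal subgroup, we have:
\begin{equation}\label{inK}
\begin{gathered}
\text{if $C$ is a compact subgroup of $G$ which centralises $H$,}\\
\text{then $C\cap(H\times K)\subset K$.}
\end{gathered}
\end{equation}
Taking $C=g^{\pm1}Kg^{\mp1}$ shows that $K\cap gKg^{-1}$ is open in both $K$ and
$gKg^{-1}$. So $\langle K,g\rangle$ has a totally disconnected locally compact
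group topology in which $K$ is open. By a lemma of Willis \cite[Lemma~1]{W1},
there is an open subgroup $U$ of $K$ such that $U=U_+U_-$, where
\[
U_+=\textstyle{\bigcap_{n\geq0}}g^nUg^{-n}\quad\text{and}\quad
U_-=\textstyle{\bigcap_{n\geq0}}g^{-n}Ug^{n}.
\]
Let $L$ be the closure in $G$ of the increasing union
$\bigcup_{n\geq0}g^{-n}U_-g^n$. Then $L$ centralises $H$, is normalised by $g$,
and lies in $\ker\chi$. Since $H\times K$ is open, (\ref{inK}) gives
$L\cap(H\times K)\subset K$. It follows that $LH$ is closed and isomorphic to
$L\times H$, that $Q:=(L\times H)\rtimes\langle g\rangle$ is a closed subgroup of
$G$, and that $U\cap Q\subset L$. The set $UQ=U_+Q$ is open, and
$g^{-1}U_+g\subset U_+$ implies that
\begin{equation}\label{contract}
g^{-1}UQ\subset UQ.
\end{equation}

Let $\tau$ be the representation of $Q$ on $L^2(V)$ obtained from the affine
action of $Q/LM=V\rtimes(H_0\times\langle g\rangle)$ on $V$, and let
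$\pi=\Ind_Q^G\tau$. We realise $\pi$ by left translation on functions
$f:G\to L^2(V)$ such that $f(xy)=c(y)\tau(y)^{-1}f(x)$ for $y\in Q$. Here $c$ is
the usual positive character formed from the modular functions of $G$ and $Q$.
It is trivial on $L$, in which the union of the compact subgroups is dense, and
on the normal subgroup $H$. Thus $\pi$ is trivial on $M$. For $\eta\in L^2(V)$ we
define $f_\eta$ by
\[
f_\eta(uy)=c(y)\tau(y)^{-1}\eta\ \text{ for $u\in U$ and $y\in Q$},
\]
and $f_\eta=0$ off $UQ$. This is well-defined because $U\cap Q\subset L$, and
$f_\eta$ is a $U$-fixed vector which is nonzero when $\eta$ is.

\begin{lem}\label{eigen}
Let $T=p_U\pi(g)p_U$. There is a constant $\kappa>0$ such that
\[
\pi(h)f_\eta=f_{\tau(h)\eta}\quad\text{and}\quad
T^*f_\eta=\kappa f_{\tau(g)^{-1}\eta}
\]
for all $h\in H$ and $\eta\in L^2(V)$.
\end{lem}

\begin{proof}
The first formula holds because $H$ commutes with $U$. The function
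$\pi(g^{-1})f_\eta$ vanishes off $g^{-1}UQ$, so by (\ref{contract}) it is
determined by its values on $U$. If $u\in U\cap g^{-1}UQ$, then $u=g^{-1}u_+gy$
for some $u_+\in U_+$ and $y\in U\cap Q\subset L$, and
\[
(\pi(g^{-1})f_\eta)(u)=f_\eta(u_+gy)=c(g)\tau(g)^{-1}\eta.
\]
Averaging over $U$ gives the second formula, where $\kappa$ is $c(g)$ times the
normalised Haar measure of the nonempty open subset $U\cap g^{-1}UQ$ of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conn}]
We view $\pi$ as a representation of the CCR group $G/M$, and write
$\M=\pi(G)''$. Let $q\in\M$ be the projection on the vectors which are fixed by
$H_0\times U$ and whose spectrum for $\pi|_V$ lies in the closed unit ball of
$\widehat V$. For $n\geq0$, let $q_n\leq q$ be defined in the same way using the
shell
\[
E_n=\{\omega\in\widehat V:\rho^{-n-1}<|\omega|\leq\rho^{-n}\}.
\]
The $q_n$ are mutually orthogonal.

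Choose a probability density $f_0\in C_c(H_0)$, and $f_1\in L^1(V)$ whose Fourier
transform is $1$ on the unit ball. The convolution $\nu$ of $f_0$, $f_1$ and the
normalised Haar measure on $U$ is absolutely continuous on the open subgroup
$(V\rtimes H_0)\times K$, so it belongs to $C^*(G/M)$. Both $\pi(\nu)$ and
$\pi(\nu)^*$ are the identity on the range of $q$. Thus $q\leq\pi(\nu^*\nu)$, and
Lemma~\ref{finite} applies to $q$.

The operator $T$ commutes with $\pi(H_0)$, and intertwines the spectral
projections of $E_n$ and $E_{n+1}$. Thus $T^nq_0=q_nT^n$. Let $w_n\in q\M q$ be
the partial isometry in the polar decomposition of $T^nq_0$. Then
$w_nw_n^*\leq q_n$, so $w_n^*\to0$ strongly, and Lemma~\ref{finite} implies that
$w_n\to0$ strongly.

Now let $\eta\in L^2(V)$ have Fourier transform $1_{E_0}$. Then $\eta$ is fixed
by $H_0$, so Lemma~\ref{eigen} gives $q_0f_\eta=f_\eta$ and
\[
f_\eta=\kappa^{-n}q_0(T^*)^nf_{\tau(g)^n\eta}=\kappa^{-n}(T^nq_0)^*f_{\tau(g)^n\eta}.
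\]
Thus $f_\eta$ lies in the initial space of every $w_n$, and
$\|w_nf_\eta\|=\|f_\eta\|>0$ for all $n$. This is a contradiction.
\end{proof}

\section{A Frattini argument}\label{secfrat}

We say that a totally disconnected group $F$ has the \emph{Frattini property} if
it is generated by its compact subgroups, and has a compact open subgroup $P$
whose images under the topological automorphisms of $F$ fall into finitely many
conjugacy classes. A group in $\mathcal S$ is always generated by its compact
subgroups, since these generate a nontrivial open normal subgroup; in particular,
it is unimodular.

\begin{thm}\label{series}
Suppose a totally disconnected CCR group $G$ has a finite series
$\{e\}=G_0\subset G_1\subset\dots\subset G_n=G$ of closed normal subgroups in
which each factor is elementary or has the Frattini property. Then $G$ is
unimodular.
\end{thm}

\begin{proof}
We induct on the number of factors which are not elementary. If there are none,
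then $G$ is elementary and Corollary~\ref{elem} applies. Otherwise let
$F=G_{i+1}/G_i$ be the last such factor, let $P\subset F$ be as in the
definition, and let $O$ be the stabiliser of $P$ for the conjugation action of
$G$ on $F$. Since $P$ is compact and open in $F$, the set
$\{g:gPg^{-1}\subset P\}$ is a neighbourhood of $e$, and so is its inverse. Thus
$O$ is open, and hence CCR. The subgroup $G_{i+1}O$ is the stabiliser of the
$F$-conjugacy class of $P$, and so has finite index in $G$.

Consider the series $O\cap G_j$ in $O$. Since $G_i\subset O$, the factors below
$G_i$ are unchanged. The next factor is the normaliser of $P$ in $F$, which has a
compact open normal subgroup, and hence is elementary. The remaining factors are
open subgroups of elementary groups. So the inductive hypothesis implies that
$\delta_G=1$ on $O$.

In particular, $\delta_G=1$ on $G_i$, and $\delta_G$ induces a continuous
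homomorphism of $F$ into $(0,\infty)$. This homomorphism is trivial because $F$
is generated by compact subgroups. Thus $\delta_G=1$ on $G_{i+1}O$, and hence on
$G$.
\end{proof}

To apply the theorem we need a supply of groups with the Frattini property. The
next result is proved by the classical argument with intersections of Sylow
subgroups from finite group theory.

\begin{prop}\label{sylow}
Suppose that $F\in\mathcal S$ has an open pro-$p$ subgroup, and that every proper
open subgroup of $F$ is compact. Then $F$ has maximal open pro-$p$ subgroups, and
they are all conjugate. In particular, $F$ has the Frattini property.
\end{prop}

\begin{proof}
An infinite profinite group is not topologically simple, so $F$ is not compact.
Since $F$ is compactly generated, the union of an increasing sequence of compact
open subgroups is a proper subgroup. It is therefore compact, and the sequence
stabilises. So every open pro-$p$ subgroup lies in a maximal one.

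We prove that two maximal ones $P$ and $P'$ are conjugate by induction on
$|P:P\cap P'|$. Let $D=P\cap P'$. If $P\neq P'$, then $D$ is a proper open
subgroup of both pro-$p$ groups, and hence is properly contained in both $N_P(D)$
and $N_{P'}(D)$. The normaliser $N_F(D)$ is a proper open subgroup, and hence is
profinite. By Sylow's theorem, there is a pro-$p$ subgroup of $N_F(D)$ which
contains $N_P(D)$ and $xN_{P'}(D)x^{-1}$ for some $x\in N_F(D)$. Let $P''$ be a
maximal open pro-$p$ subgroup of $F$ containing it.

Since $|P:P\cap P''|<|P:D|$, the groups $P$ and $P''$ are conjugate, and hence
have the same Haar measure. The intersection $P''\cap xP'x^{-1}$ properly
contains $D$, so $|P'':P''\cap xP'x^{-1}|<|P:D|$, and $P''$ is also conjugate to
$P'$.
\end{proof}

\begin{examples}\label{exfrat}
(a) The non-compact topologically simple algebraic groups over local fields
belong to $\mathcal S$ and have open pro-$p$ subgroups. Their proper open
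subgroups are compact by a theorem of Tits \cite{Pr}. So they have the Frattini
property.

(b) Suppose $F\in\mathcal S$ acts continuously, properly and cocompactly by
cellular isometries on a locally finite CAT(0) polyhedral complex, such as a tree
or the Davis realisation of a building. Every compact subgroup fixes a point
\cite[II.2.8]{BH}, and the stabilisers of points form finitely many conjugacy
classes of compact open subgroups. A stabiliser $P$ of largest Haar measure is a
maximal compact subgroup. Its images under automorphisms are also maximal, and
hence are stabilisers. So $F$ has the Frattini property.
\end{examples}

\section{Groups acting on hyperbolic graphs}\label{sechyp}

\begin{thm}\label{hyp}
Suppose a CCR group $G$ acts continuously and properly by automorphisms on a
connected Gromov hyperbolic graph of bounded valency. Then $G$ is unimodular.
\end{thm}

The stabilisers of vertices are compact and open, so after dividing by the
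compact kernel of the action we may suppose that $G$ is totally disconnected.
Suppose that $\delta_G(g)>1$. By Willis' theory of the scale \cite{W1,W2}, there
are a compact open subgroup $U$ and positive integers $s,t$ such that the groups
$U_n:=g^nUg^{-n}$ satisfy
\begin{equation}\label{tidy}
|U_n:U_n\cap U|=s^n\quad\text{and}\quad|U_{-n}:U_{-n}\cap U|=t^n
\quad\text{for $n\geq0$}.
\end{equation}
Then $\delta_G(g)=s/t$, so $s>t$. The geometry is needed only for the following
estimate.

\begin{lem}\label{fourcycle}
There is a constant $C$ such that, for every $n\geq0$ and for independent Haar
distributed elements $u\in U$ and $w\in U_{-n}$, we have
\[
\Prob(wu\in UU_{-n})\leq Ct^{-n}.
\]
\end{lem}

\begin{proof}
Fix a vertex $x_0$, and let $x_i=g^{-i}x_0$. The measures of the stabilisers of
adjacent vertices have bounded ratio, and the measure of the stabiliser of $x_i$
is proportional to $\delta_G(g)^{-i}$. So $d(x_0,x_i)$ grows linearly, and
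$\{x_i\}$ is a quasi-geodesic. Choose $r$ such that every element of $U$ moves
$x_0$ by at most $r$; then every element of $U_{-i}$ moves $x_i$ by at most $r$.

We claim that there is a constant $R$, independent of $n$, such that whenever
$wu\in UU_{-n}$, both $u$ and $w$ move some $x_i$ with $0\leq i\leq n$ by at most
$R$. Write $l=d(x_0,x_n)$, $y=ux_n$ and $z=w^{-1}x_0$. Then $d(x_0,y)$ and
$d(x_n,z)$ differ from $l$ by at most $r$, and
$d(y,z)=d(wux_n,x_0)\leq l+2r$. The four-point condition, with hyperbolicity
constant $\epsilon$, gives
\begin{align*}
d(y,x_n)+d(z,x_0)&\leq\max\{d(y,z)+l,\ d(y,x_0)+d(z,x_n)\}+2\epsilon\\
&\leq2l+2r+2\epsilon.
\end{align*}
Thus the Gromov products $a=(y\,|\,x_n)_{x_0}$ and $b=(z\,|\,x_0)_{x_n}$ satisfy
$a+b\geq l-2r-\epsilon$. Let $x$ be the point at distance $a$ from $x_0$ on a
geodesic $[x_0,x_n]$. The geodesics $[x_0,x_n]$ and $u[x_0,x_n]$ stay uniformly
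close for time $a$, so $u$ moves $x$ by a bounded amount. Since $x$ is within
$b+2r+\epsilon$ of $x_n$, the same argument shows that $w^{-1}$ moves $x$ by a
bounded amount. By the stability of quasi-geodesics \cite[III.H.1.7]{BH}, $x$ is
uniformly close to some $x_i$ with $0\leq i\leq n$. This proves the claim.

Because the action is proper, the set of elements which move $x_0$ by at most $R$
is covered by a finite number $m$ of left cosets of $U$. So the corresponding set
for $x_i$ is covered by $m$ left cosets of $U_{-i}$. From (\ref{tidy}) we have
\[
|U:U\cap U_{-i}|=s^i\quad\text{and}\quad|U_{-n}:U_{-n}\cap U_{-i}|=t^{n-i}.
\]
Hence
\[
\Prob(wu\in UU_{-n})\leq\sum_{i=0}^n m^2s^{-i}t^{-(n-i)}
\leq\frac{m^2}{1-t/s}\,t^{-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyp}]
Let $\lambda$ be the left regular representation, normalise Haar measure so that
$\xi=1_U$ is a unit vector, and write $p=p_U$, $\M=\lambda(G)''$ and
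$\varphi(a)=(a\xi\,|\,\xi)$. Then $\varphi(\lambda(x))=1_U(x)$. The right
translates of $\xi$ span a dense subspace of $pL^2(G)$, so a bounded sequence in
$p\M p$ tends to $0$ strongly if it tends to $0$ on $\xi$.

Consider the Hecke operators $b_n=p\lambda(g^n)p$. We have
$b_n^*b_n=p\,p_{U_{-n}}p$ and $b_nb_n^*=p\,p_{U_n}p$, so (\ref{tidy}) gives
\[
\varphi(b_n^*b_n)=t^{-n}\quad\text{and}\quad\varphi(b_nb_n^*)=s^{-n}.
\]
Similarly, $\varphi((b_n^*b_n)^2)$ is the probability that $wuw'\in U$, where
$w,w'\in U_{-n}$ and $u\in U$ are independent and Haar distributed. For fixed $w$
and $u$, the set of such $w'$ is empty unless $wu\in UU_{-n}$, and then it is a
coset of $U_{-n}\cap U$. So Lemma~\ref{fourcycle} implies that
$h_n:=t^nb_n^*b_n$ satisfies $\varphi(h_n)=1$ and $\varphi(h_n^2)\leq C$.

Let $y_n=t^{n/2}b_n(1+h_n)^{-1/2}$, which is a contraction in $p\M p$. Then
\[
\|y_n^*\xi\|^2=\varphi(y_ny_n^*)\leq t^n\varphi(b_nb_n^*)=(t/s)^n\to0,
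\]
so $y_n^*\to0$ strongly. On the other hand, the Cauchy--Schwarz inequality gives
\[
\|y_n\xi\|^2=\varphi\big(h_n(1+h_n)^{-1}\big)
\geq\frac{\varphi(h_n)^2}{\varphi(h_n+h_n^2)}\geq\frac1{1+C}.
\]
This contradicts Lemma~\ref{finite}.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Let $G$ be a second countable locally compact CCR group. Then $G$ is unimodular
if and only if $G/G^0$ is. In particular, $G$ is unimodular in each of the
following cases:
\begin{itemize}
\item[(a)] $G/G^0$ has no subquotient in $\mathcal S$;
\item[(b)] an open subgroup of finite index in $G/G^0$ has a finite series of
closed normal subgroups whose factors are elementary or have the Frattini
property;
\item[(c)] $G/G^0$ acts continuously and properly on a connected hyperbolic graph
of bounded valency.
\end{itemize}
\end{thm}

\begin{proof}
The first assertion is Theorem~\ref{conn}. Since $G/G^0$ and its open subgroups
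are CCR, the three cases follow from Corollary~\ref{elem}, Theorem~\ref{series}
and Theorem~\ref{hyp}, respectively.
\end{proof}

\begin{cor}
A second countable CCR group $G$ is unimodular if it is a Lie group, if it is
solvable, or if $G/G^0$ has a compact open subgroup with a continuous faithful
finite-dimensional representation over a local field.
\end{cor}

\begin{proof}
In the first two cases $G/G^0$ is elementary. In the third case, a theorem of
Caprace and Stulemeijer \cite[Theorem~1.1]{CS} says that an open subgroup of
finite index in $G/G^0$ has a finite series of closed normal subgroups in which
each factor is compact, has a solvable open subgroup, or is a topologically
simple algebraic group over a local field. By Example~\ref{exfrat}(a), this is a
series of the kind required in part (b) of the theorem.
\end{proof}

The following example shows that the regular representation, which sufficed in
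\S\ref{sechyp}, does not suffice in general.

\begin{example}
Let $p$ and $l$ be distinct primes, and let
$G=(\Q_p\times\Q_l)\rtimes\langle g\rangle$, where $g(x,y)g^{-1}=(px,l^{-1}y)$.
Then $\delta_G(g)=l/p\neq1$. Off the two axes, the orbits of $g$ in the dual of
$\Q_p\times\Q_l$ are free and closed. The corresponding induced representations
are irreducible and act by compact operators, and the regular representation is a
direct integral of them. Nevertheless $G$ is not CCR, because $g^{-1}$ conjugates
the open subgroup $\Q_p\times\Z_l$ onto the proper subgroup $\Q_p\times l\Z_l$.
\end{example}

\begin{remark}\label{left}
If there is a second countable CCR group which is not unimodular, then by
Theorem~\ref{conn} there is one which is totally disconnected and compactly
generated. By Theorem~\ref{structure}, it has a non-compact, compactly generated,
open normal subgroup with no infinite discrete quotient, and hence a subquotient
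in $\mathcal S$. Two things prevent us from excluding this. We have not shown
that the simple subquotients of a CCR group have the Frattini property, and we
have not shown that they can be arranged in a finite normal series, which the
induction in Theorem~\ref{series} requires.
\end{remark}

\end{document}
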